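\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\qed{~\hbox{$\Box$}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\Q{\widetilde{Q}}
\def\la{\langle}
\def\ra{\rangle}
\def\s{\vskip6pt}

\begin{document}

\title{\bf Positivity of $\Q$-functions: \\
a Lagrangian Fulton--Lazarsfeld theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $\Q$-functions by numerical positivity. We prove that the
$\Q$-functions indexed by strict partitions are positive on every ample vector
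bundle whose rational Pontryagin classes vanish. Modulo the Pontryagin classes,
they span the cone of all polynomials with this property. More generally, they are
nonnegative on $E-F^*$ for any two nef bundles $E$, $F$ with the same Pontryagin
classes. No symplectic form is assumed. This is the Lagrangian counterpart of the
theorem of Fulton and Lazarsfeld on Schur $S$-functions.
\end{abstract}

\section{Introduction}

This paper is about the {\it numerical positivity} of Lagrange characteristic
classes. The model is the theorem of Fulton and Lazarsfeld \cite{FL}: a polynomial
in Chern classes is positive for all ample vector bundles if and only if it is a
nonzero nonnegative combination of Schur $S$-functions. Pragacz and Weber \cite{PW}
deduced from it that Thom polynomials of singularities of maps are Schur positive.

\s

In Lagrangian geometry the place of the $S$-functions is taken by the
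{\it $\Q$-functions} of Pragacz and Ratajski \cite{PR}, such as
$$
\Q_i=c_i\,,\qquad \Q_{21}=c_2c_1-2c_3\,,\qquad \Q_{32}=c_3c_2-2c_4c_1+2c_5\,.
$$
Mikosz, Pragacz and Weber \cite{MPW} showed that Thom polynomials of Lagrange
singularities are nonnegative combinations of these functions. They pointed out
that no characterization of the $\Q$-functions like that of \cite{FL} was known,
and their proof goes another way. Our aim is to give such a characterization.

Positivity of the bundle is not enough by itself: the globally generated bundle
$T\PP^3(-1)$ has $\Q_{21}=-1$. But Lagrange characteristic classes are subject to
the relation
\begin{equation}\label{rel}
c(E)\,c(E^*)=1\,,
\end{equation}
which says that the Pontryagin classes of $E$ vanish. We show that this
topological condition, imposed in rational cohomology, is all that is needed.

\s

{\it If $E$ is an ample bundle satisfying (\ref{rel}) on a complex projective
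variety $X$, then $\int_X\Q_I(E)>0$ for every strict partition $I$ of $\dim X$.
Conversely, a polynomial which is positive for all such bundles is, modulo
(\ref{rel}), a nonnegative combination of the $\Q_I$.}

\s

Thom polynomials of a Lagrangian map $L\to B$ are evaluated on the virtual bundle
$T^*L-T^*B$. Accordingly, our main result, Theorem \ref{main}, deals with
$\Q_I(E-F^*)$ for two nef bundles with equal Pontryagin classes. It includes a
Hodge index theorem for these classes.

If $E$ is induced by a morphism to a Lagrangian Grassmannian, then $\Q_I(E)$ is the
pull-back of a Schubert class \cite{P}, and its nonnegativity follows by moving the
Schubert variety. In our situation there is no such morphism, and no cycle to move
(see Example \ref{pyth}). The inequalities are also strictly stronger than those
obtained from \cite{FL} by imposing (\ref{rel}). In dimension three, \cite{FL} gives
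$c_2c_1\ge c_3$, while the sharp bound is $c_2c_1\ge 2c_3$. This first case can be
extracted from the Khovanskii--Teissier inequalities. For general $I$ we use the
Hodge--Riemann relations in high degrees. The extensions of \cite{FL} by Demailly,
Peternell and Schneider \cite{DPS}, Fulton \cite{F}, Ross and Toma \cite{RT}, and
Larson and Stapledon \cite{LS} concern Schur and Schubert polynomials of type $A$.

\s

The paper is arranged as follows.

In Section \ref{lef}, we collect the Hodge theory that we need, in the language of
Lefschetz modules, and we define ``nef polynomials''.

In Section \ref{QLG}, we review the $\Q$-functions and their relation to Schubert
classes.

In Section \ref{pos}, we state and prove Theorem \ref{main} and the resulting
characterization, Corollary \ref{char}.

The heart of the proof is an identity, Proposition \ref{square}. It expresses the
$\Q$-function of the staircase $(2k,\ldots,2,1)$ as the self-intersection of an
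explicit class on a formal complete intersection in a product of $k$ projective
bundles. The relation (\ref{rel}) makes this class primitive for a polarization
coming from the base. Lemma \ref{cut} shows that such a polarization satisfies the
Hodge--Riemann relations, and this fixes the sign. Other partitions are reduced to
staircases by taking the product with a Schubert variety. The use of formal
multiprojective bundles, and of a formal perturbation to get strict inequalities,
follows the proof of Schur positivity by Larson and Stapledon \cite{LS}.

Section \ref{pos} ends with consequences for Thom polynomials and for the Hodge
bundle. The last section lists the inequalities up to degree $6$.

\section{Lefschetz modules and nef polynomials}\label{lef}

Let $A$ be a finite-dimensional commutative graded $\R$-algebra. By a {\it module of
dimension $D$} we mean a finite-dimensional graded $A$-module
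$M=M^0\oplus\cdots\oplus M^D$ with a nondegenerate symmetric bilinear form such that
$$
\la au,v\ra=\la u,av\ra \quad (a\in A)\,,\qquad \la M^i,M^j\ra=0\quad (i+j\ne D)\,.
$$
The zero module is allowed. An element $\ell\in A^1$ {\it polarizes} $M$ if for all
$i\le D/2$:
\begin{itemize}
\item[(HL)] the map $\ell^{D-2i}:M^i\to M^{D-i}$ is bijective;
\item[(HR)] $(-1)^i\la u,\ell^{D-2i}u\ra>0$ for $0\ne u\in M^i$ with
$\ell^{D-2i+1}u=0$.
\end{itemize}
A sequence $\lambda=(\ell_1,\ldots,\ell_r)$ {\it polarizes} $M$ if each of its linear
combinations with strictly positive coefficients does. In that case $M$ is a
{\it Lefschetz module} in the sense of \cite{AHL}.

We use two standard facts without further comment. If $\lambda$ polarizes $M$ and
$\lambda'$ polarizes $M'$, then $(\lambda,\lambda')$ polarizes $M\otimes M'$. In a
continuous family of forms and operators, the polarization property is open, and it
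persists along any path on which (HL) holds.

\s

We need two constructions. For $\eta\in A^e$, the {\it descent} of $M$ is
$$
M_\eta=M/\ker \eta\,,\qquad\hbox{with the form}\quad \la u,\eta v\ra\,.
$$
It has dimension $D-e$. Next, let
$$
f(\xi)=\xi^n-c_1\xi^{n-1}+\cdots+(-1)^nc_n\,,\qquad c_i\in A^i\,.
$$
All polynomials called $f$, $g$ or $h$ below are of this shape. We put
$$
c_f(t)=\sum c_it^i\,,\qquad s_f(t)=\sum s_it^i=1/c_f(-t)\,,
$$
so that $\xi^n/f(\xi)=s_f(1/\xi)$. For $n\ge1$, the {\it projective bundle module} is
\begin{equation}\label{form}
M[f]=M[\xi]/fM[\xi]\,,\qquad \la \xi^au,\xi^bv\ra=\la u,s_{a+b-n+1}v\ra\,.
\end{equation}
It is a module of dimension $D+n-1$ over $A[\xi]/(f)$, and
$M[f]=\bigoplus_{j<n}\xi^jM$. For $\eta\in A^e$ we have $M_\eta[f]=M[f]_\eta$.

For real $x\ge 0$, let $f^{(x)}$ be obtained from $f$ by replacing $c_i$ with
$x^ic_i$. If $x>0$, then $M[f^{(x)}]$ is isomorphic to $M[f]$, with $\xi$
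corresponding to $x\xi$ and the form multiplied by a positive constant. For $x=0$ we
get $M\otimes H^*(\PP^{n-1},\R)$.

\begin{example}\label{geo}\rm
All varieties in this paper are irreducible and complex. For a projective variety
$X$, let $H(X)$ be the sum of the real $(i,i)$-parts of its intersection cohomology.
(For smooth $X$ this is ordinary cohomology.) It is a module of dimension $\dim X$
over the algebra generated by Chern classes of vector bundles, and
$\la 1,a\cdot1\ra=\int_Xa$. Every ample class polarizes $H(X)$, see
\cite{dCM}.\footnote{For real ample classes, (HL) follows from
\cite[Theorem 1.4]{AHL}, since $H(X)$ is a direct summand of the cohomology of a
resolution. Then (HR) follows by continuity.}

Let $E$ be a vector bundle on $X$, and let $f_E$ be the polynomial with
$c_i=c_i(E)$. We write $s(E)=1/c(E^*)$ for its series $s_{f_E}$. For the bundle
$\PP(E)$ of one-dimensional quotients, we have $H(\PP(E))=H(X)[f_E]$ with
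$\xi=c_1(\cO(1))$. If $E$ is nef and $\omega$ is ample on $X$, then $(\omega,\xi)$
polarizes this module.
\end{example}

Fix $\ell\in A^1$. As a graded $\R[\ell]$-module, $M$ is a direct sum of cyclic
modules, which we call {\it strings}. A string occupying the degrees $i,\ldots,j$ has
{\it perversity} $i+j-D$. Let $P_a=P_aM$ be the sum of the strings of perversity at
most $a$. A homomorphism of graded $\R[\ell]$-modules sends a string in degrees
$i,\ldots,j$ into the sum of the strings in degrees $i',\ldots,j'$ with $i'\le i$ and
$j'\le j$. Hence $P_a$ does not depend on the decomposition, and
$A^1P_a\subset P_{a+2}$.

Since $M$ is self-dual, its perversities are symmetric about $0$. The largest one is
the {\it defect} $\delta(M)$; we put $\delta(0)=0$. Thus $\ell$ satisfies (HL) if and
only if $\delta(M)=0$. Passing from $M$ to $M_\ell$ removes the top of each string,
and does not change the perversities of the surviving strings. A homogeneous element
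$u$ with $\ell u=0$ and $u\notin\ell M$ spans a string in a suitable decomposition.

\s

The following known results are our input from Hodge theory.

\begin{theorem}\label{hodge}
Let $M$ be a module of dimension $D$.

\noindent
{\rm (a)} {\rm (Descent; \cite[Lemma 1.16]{CKS}, \cite[Theorem 3.2]{C}.)} If
$\lambda$ polarizes $M$ and $\eta$ is a nonnegative linear combination of $\lambda$,
then $\lambda$ polarizes $M_\eta$.

\noindent
{\rm (b)} {\rm (Convexity; \cite[Proposition 1.2.2]{KK}.)} Each connected component
of the set of elements of $A^1$ which polarize $M$ is convex.

\noindent
{\rm (c)} {\rm (Relative Hodge--Riemann relations; \cite[Theorem 1.9]{AHL}.)} Let
$(\ell,\xi)$ polarize $M$, and take strings with respect to $\ell$. Let $u\in M^i$,
where $a=D-2i\ge0$. If
$$
\ell u=0\,,\qquad u\notin \ell M\,,\qquad \xi^{a+1}u\in P_{a+1}\,,
$$
then $(-1)^i\la u,\xi^au\ra>0$.
\end{theorem}
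(Our $P_a$ is denoted by $P_{D+a}$ in \cite{AHL}. The element $u$ in (c) defines a
nonzero element of the space ${\rm Prim}^{i,2i}_{\xi,\ell}$ of that paper.)

\begin{definition}
Let $\lambda$ polarize $M$. A polynomial $f(\xi)$ is {\rm nef} on $M$, with respect
to $\lambda$, if $(\lambda,\xi)$ polarizes $M[f]$.
\end{definition}
By Example \ref{geo}, a nef bundle gives a nef polynomial. Nefness is preserved by
the descents of Theorem \ref{hodge}(a), and by tensoring $M$ with a polarized module.
The next lemma is a variant of \cite[Theorem 1.5]{LS}.

\begin{lemma}\label{two}
If $f(\xi)$ and $g(\zeta)$ are nef on $M$ with respect to $\lambda$, then $g$ is nef
on $M[f]$ with respect to $(\lambda,\xi)$.
\end{lemma}
{\it Proof.} Let $\ell$ be a positive combination of $\lambda$, and let $a,b>0$. The
set of pairs $(x,y)\in[0,\infty)^2$ such that $\ell+\xi+\zeta$ polarizes
$M[f^{(x)}][g^{(y)}]$ is open, and it contains both axes. So, for small
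$\varepsilon>0$, the element $\ell+x\xi+y\zeta$ polarizes $M[f][g]$ along the broken
line joining $(2a-\varepsilon,\varepsilon)$, $(\varepsilon,\varepsilon)$ and
$(\varepsilon,2b-\varepsilon)$. By Theorem \ref{hodge}(b), it also does at the
midpoint $(a,b)$ of the two ends.
\qed

\section{$\Q$-functions and Lagrangian Grassmannians}\label{QLG}

Our references for this section are \cite{PR}, \cite{P} and
\cite[III.5, III.8]{M}.

\s

Let $q(t)=1+q_1t+q_2t^2+\cdots$ be a series over a graded ring, with $\deg q_i=i$.
For $i,j\ge0$, put
$$
\Q_{i,j}(q)=q_iq_j+2\sum_{p=1}^j(-1)^pq_{i+p}q_{j-p}\,.
$$
For a sequence $I=(i_1,\ldots,i_m)$ of nonnegative integers, with a zero appended if
$m$ is odd, $\Q_I(q)$ is the Pfaffian of the skew-symmetric matrix with the entries
$\Q_{i_a,i_b}(q)$ for $a<b$. It has degree $|I|=i_1+\cdots+i_m$. By Schur's Pfaffian
identity, it is the coefficient of $t_1^{i_1}\cdots t_m^{i_m}$ in
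\begin{equation}\label{gen}
\prod_a q(t_a)\ \prod_{a<b}\frac{1-t_b/t_a}{1+t_b/t_a}\,,
\end{equation}
expanded in powers of $t_b/t_a$. If $q$ is the Chern series of a virtual bundle $E$,
we write $\Q_I(E)$.

We call $q$ {\it Lagrangian} if $q(t)q(-t)=1$, that is, if $\Q_{i,i}(q)=0$ for all
$i>0$. The universal example is $\prod(1+x_it)/(1-x_it)$. Its coefficients generate
a ring $\Gamma$, and its $\Q$-functions are the Schur $Q$-functions. Those indexed by
{\it strict} partitions (partitions with distinct parts) form a basis of $\Gamma$.

Put $\rho(n)=(n,n-1,\ldots,1)$. For a strict partition $I\subset\rho(n)$, let $I'$ be
the strict partition formed by the remaining parts of $\rho(n)$. Lagrangian series
have the following classical properties.
\begin{itemize}
\item[(Q1)] On sequences of positive integers, $\Q_I(q)$ is alternating in the
entries of $I$.
\item[(Q2)] If $q=\prod_{i=1}^k(1+x_it)/(1-x_it)$, then
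$\Q_{\rho(k)}(q)=2^kx_1\cdots x_k\prod_{i<j}(x_i+x_j)$.
\item[(Q3)] If $q=e^{xt}$ and $I$ is strict, then $\Q_I(q)=g^Ix^{|I|}/|I|!$, where
$g^I>0$ is the number of standard shifted tableaux of shape $I$.
\item[(Q4)] For strict $I$, we have $\Q_I(qq')=\sum f^I_{JK}\,\Q_J(q)\,\Q_K(q')$,
summed over strict $J$, $K$. The $f^I_{JK}$ are the structure constants of the Schur
$P$-functions. They are nonnegative \cite{St}, and $f^I_{\emptyset I}=1$. For a
staircase the formula reads
\begin{equation}\label{diag}
\Q_{\rho(n)}(qq')=\sum_{J\subset\rho(n)}\Q_J(q)\,\Q_{J'}(q')\,.
\end{equation}
\end{itemize}

Let $LG_n$ be the Grassmannian of Lagrangian subspaces in a symplectic space of
dimension $2n$, with tautological subbundle $R$. It has dimension $|\rho(n)|$. The
bundle $R^*$ is globally generated and satisfies (\ref{rel}). Its Chern classes
identify the cohomology ring of $LG_n$ with
$\Z[c_1,\ldots,c_n]/(\Q_{1,1},\ldots,\Q_{n,n})$. The Schubert varieties $\Omega_I$
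are indexed by the strict partitions $I\subset\rho(n)$, and have codimension $|I|$.

\begin{theorem}\label{giam} {\rm (\cite[Sect.~6]{P})}
The class of $\Omega_I$ is $\Q_I(R^*)$. These classes form a basis of the cohomology
of $LG_n$, and
$$
\int_{\Omega_I}\Q_{J'}(R^*)=\delta_{IJ}\,.
$$
\end{theorem}

\section{Positive polynomials and $\Q$-functions}\label{pos}

The main theorem reads as follows.

\begin{theorem}\label{main}
Let $X$ be a projective variety of dimension $d$. Let $E$ and $F$ be nef vector
bundles on $X$ (possibly zero) such that
\begin{equation}\label{pont}
c(E)\,c(E^*)=c(F)\,c(F^*)\qquad\hbox{in } H^*(X,{\mathbb Q})\,.
\end{equation}
Let $I$ be a strict partition.

\noindent
{\rm (i)} If $|I|=d$, then $\int_X\Q_I(E-F^*)\ge0$.

\noindent
{\rm (ii)} This inequality is strict if one of the two bundles is ample of rank at
least~$d$.

\noindent
{\rm (iii)} If $|I|=d-2$, then the form $(u,v)\mapsto\int_Xuv\,\Q_I(E-F^*)$ on real
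Cartier divisor classes has at most one positive eigenvalue.
\end{theorem}

The case $F=0$ leads to the characterization of the $\Q$-functions. Let
$P\in\R[c_1,\ldots,c_n]$ be homogeneous of degree $d\ge1$. By Theorem \ref{giam},
there is a unique expansion
$$
P\equiv\sum_Ia_I\Q_I \pmod{\Q_{1,1},\ldots,\Q_{n,n}}
$$
over the strict partitions $I\subset\rho(n)$ of $d$.

\begin{corollary}\label{char}
Consider bundles $E$ of rank $n$ with vanishing rational Pontryagin classes on
projective varieties $X$ of dimension $d$.

\noindent
{\rm (a)} We have $\int_XP(E)\ge0$ for all such nef bundles if and only if all the
$a_I$ are nonnegative.

\noindent
{\rm (b)} Such ample bundles exist exactly when $n\ge d$. In that case,
$\int_XP(E)>0$ for all of them if and only if the $a_I$ are nonnegative and not all
zero.
\end{corollary}

The proofs require some preparation. We begin with a formal version of the principle
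that hyperplane sections lower the defect of semismallness of a map (cf.\ \cite{dCM}).

\begin{lemma}\label{defect}
Let $(\ell,\xi)$ polarize $M$. Then the defects with respect to $\ell$ satisfy
$$
\delta(M_\xi)\le\max(\delta(M)-1,\,0)\,.
$$
\end{lemma}
{\it Proof.} Suppose, to the contrary, that $a=\delta(M_\xi)\ge1$ and
$\delta(M)\le a$. The module $M_\xi$ has a string of perversity $-a$, say in degrees
$i,\ldots,i+r$. Replacing $M$ by $M_{\ell^r}$, we may assume that $r=0$. Both $M$ and
$M_\xi$ are polarized by $(\ell,\xi)$, by Theorem \ref{hodge}(a). Let $D=\dim M$, so
that $a=D-1-2i$, and let $u\in M^i$ represent a generator of the string.

Since $P_{a+1}M_\xi=M_\xi$, Theorem \ref{hodge}(c) applies to $u$ in $M_\xi$. In
terms of the form of $M$, it gives
\begin{equation}\label{sign}
(-1)^i\la u,\xi^{a+1}u\ra>0\,.
\end{equation}
The element $v=\xi u\in M^{i+1}$ is killed by $\ell$. It does not lie in $\ell M$,
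for otherwise $\la v,\xi^{a-1}v\ra$ would vanish, against (\ref{sign}). We have
$D-2(i+1)=a-1\ge0$ and $P_aM=M$. So Theorem \ref{hodge}(c) also applies to $v$ in
$M$, and gives $(-1)^{i+1}\la v,\xi^{a-1}v\ra>0$. This contradicts (\ref{sign}).
\qed

\s

The point of the next lemma is that $\xi$ is absent from the polarization. Part (b)
is a formal version of the Bloch--Gieseker theorem \cite{BG}; compare
\cite[\S3]{LP}.

\begin{lemma}\label{cut}
Let $\lambda$ polarize $M$, and let $f(\xi)$ be nef on $M$, of degree $n\ge1$.

\noindent
{\rm (a)} The sequence $\lambda$ polarizes $M[f]_{\xi^n}$. Every polynomial which is
nef on $M$ is nef on this module too.

\noindent
{\rm (b)} The sequence $\lambda$ polarizes $M_c$, where $c=(-1)^nf(0)$.
\end{lemma}
{\it Proof.} Fix a positive combination $\ell$ of $\lambda$, and let $D=\dim M$. The
strings of $M$ have perversity $0$. Hence those of $M[f]=\bigoplus_{j<n}\xi^jM$ have
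perversities $2j-n+1$, and $\delta(M[f])\le n-1$.

(a) The pair $(\ell,\xi)$ polarizes all the descents $M[f]_{\xi^j}$. By Lemma
\ref{defect}, the defect of $M[f]_{\xi^n}$ is zero. So $\ell+x\xi$ satisfies (HL) on
this module for all $x\ge0$, and $\ell$ polarizes it by continuity. If $g(\zeta)$ is
nef on $M$, then $f$ is nef on $M[g]$ by Lemma \ref{two}. By what we have just proved,
$(\lambda,\zeta)$ polarizes $M[g][f]_{\xi^n}=M[f]_{\xi^n}[g]$.

(b) Consider $u\in M^i$ and $r\ge0$ such that $a=D-n-2i-r\ge0$ and
$$
\ell^{r+1}u=0\,,\qquad \ell^ru\notin\ell^{r+1}M_c\qquad\hbox{in } M_c\,.
$$
We claim that $a=0$ and $(-1)^i\la u,\ell^rcu\ra>0$. Applied to the generators of the
strings, the claim shows that $M_c$ has no negative perversities, which is (HL).
Applied next to primitive elements, it gives (HR).

Replacing $M$ by $M_{\ell^r}$, we may assume that $r=0$. Write $f=\xi K+(-1)^nc$,
where $K$ is monic of degree $n-1$. On $M[f]$ we have
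\begin{equation}\label{K}
\xi K=(-1)^{n-1}c\,.
\end{equation}
Let $N=M[f]_\xi$, of dimension $D+n-2$, and let $v=Ku\in N^{i+n-1}$. By (\ref{K}),
$\ell v=0$ in $N$.

We check that $v\notin\ell N$. Otherwise $\xi Ku=\ell\xi w$ in $M[f]$, for some
$w=Kw'+\sum_{j\le n-2}\xi^jw_j$ with $w',w_j\in M$. Using (\ref{K}) and comparing the
coefficients of $\xi^0$, we get $cu=\ell cw'$. This was excluded.

Thus $v$ spans a string of $N$, of perversity $-a$. Lemma \ref{defect} gives
$a\le n-1$. The image of $M$ in $N$ lies in $P_{2-n}N$. Therefore
$$
\xi^{a+1}v=\pm\,\xi^acu\in P_{2-n+2a}N\subset P_{a+1}N\,.
$$
By Theorem \ref{hodge}(c), we have $(-1)^{i+n-1}\la Ku,\xi^{a+1}Ku\ra>0$ in $M[f]$.
If $a\ge1$, this pairing equals $\la cu,\xi^{a-1}cu\ra$, which vanishes by
(\ref{form}) because $a-1<n-1$. So $a=0$. The pairing then equals $(-1)^{n-1}$ times
the pairing $\la u,cu\ra$ in $M$, and the claim follows.
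\qed

\s

Given a series $q$ over a ring $A$ and an integer $k\ge1$, define an $A$-linear map
\begin{equation}\label{pi}
\pi:A[\xi_1,\ldots,\xi_k]\to A\,,\qquad
\pi(\xi_1^{a_1}\cdots\xi_k^{a_k})=q_{a_1+1}\cdots q_{a_k+1}\,.
\end{equation}
It raises degrees by $k$. The two lemmas yield the following inequality, in which $q$
need not be Lagrangian.

\begin{proposition}\label{hankel}
Let $\lambda$ polarize a module $M$ of dimension $D$, and let $\ell$ be a positive
combination of $\lambda$. Suppose that $\xi^Nf$ is nef on $M$ for all large $N$, and
that $g$ is nef on $M$ or $g=1$. Define $\pi$ by the series $q=s_f\,c_g$. Let
$\Phi\in A[\xi_1,\ldots,\xi_k]$ be homogeneous, and let $u\in M^p$, where
$2(\deg\Phi+p)=D-k$. If
$$
\ell\,\pi(\Psi\Phi)\,u=0\qquad\hbox{for all monomials $\Psi$ in } \xi_1,\ldots,\xi_k\,,
$$
then $(-1)^{\deg\Phi+p}\la u,\pi(\Phi^2)u\ra\ge0$.
\end{proposition}
{\it Proof.} We first find a nef polynomial $h$ with $s_h=q$. Let $m=\deg g$ and
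$$
e(\xi)=(-1)^mg(-\xi)=\xi^mc_g(1/\xi)\,.
$$
The elements of $A$ of positive degree are nilpotent, so $e$ divides $\xi^N$ for
large $N$. Put $h=\xi^Nf/e$. Then $s_h=s_fc_g=q$.

If $g=1$, then $h$ is nef by assumption. Otherwise, let $\widetilde M=M[\xi^Nf]$. By
Lemma \ref{two}, $g(\zeta)$ is nef on $\widetilde M$ with respect to $(\lambda,\xi)$.
So is $g(\zeta-\xi)$, since this substitution only adds $\xi$ to the generator of the
projective bundle module. Its constant term is $(-1)^me$. By Lemma \ref{cut}(b),
$(\lambda,\xi)$ polarizes $\widetilde M_e$. But $\widetilde M_e=M[h]$, as both are
nondegenerate quotients of $M[\xi]$ for the same form. Hence $h$ is nef.

Now apply Lemma \ref{cut}(a) $k$ times, to $h(\xi_1),\ldots,h(\xi_k)$. We obtain a
module of dimension $D-k$, polarized by $\ell$. By (\ref{form}), it is the quotient
of $M[\xi_1,\ldots,\xi_k]$ by the kernel of the form
$$
\la\Psi v,\Psi'v'\ra=\la v,\pi(\Psi\Psi')v'\ra\,.
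$$
In this module, $\Phi u$ lies in the middle degree, and the hypothesis says that it
is killed by $\ell$. The assertion follows from (HR).
\qed

\s

We come to the identity which brings in the Lagrangian relation. Let $q$ be the
universal Lagrangian series over $\Gamma$. We define a polynomial
$\alpha_k\in\Gamma[\xi_1,\ldots,\xi_k]$, homogeneous of degree $k^2$, by
\begin{equation}\label{alpha}
\alpha_k=\prod_{i<j}(\xi_j-\xi_i)\cdot
\Q_{\rho(k)}\Bigl(q(t)\prod_{i=1}^k\frac{1-\xi_it}{1+\xi_it}\Bigr)\,.
\end{equation}
Note that $|\rho(2k)|=2k^2+k$.

\begin{proposition}\label{square}
Let $\Psi$ be a monomial in $\xi_1,\ldots,\xi_k$. If $\deg\Psi<k^2$, then
$\pi(\Psi\alpha_k)=0$. If $\deg\Psi=k^2$, then $\pi(\Psi\alpha_k)$ is an integer
multiple of $\Q_{\rho(2k)}(q)$. Moreover,
\begin{equation}\label{sq}
\pi(\alpha_k^2)=(-1)^k\,2^k\,k!\ \Q_{\rho(2k)}(q)\,.
\end{equation}
\end{proposition}
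{\it Proof.} Put $S=\prod_{i<j}(\xi_i+\xi_j)$ and $\Delta=\prod_{i<j}(\xi_i-\xi_j)$.
Let $\theta:\Z[\xi_1,\ldots,\xi_k]\to\Gamma$ be the additive map given by
$$
\theta(\xi_1^{a_1}\cdots\xi_k^{a_k})=\Q_{(a_1+1,\ldots,a_k+1,\,k,\ldots,2,1)}(q)\,.
$$
We claim that
\begin{equation}\label{theta}
\pi(\Psi\alpha_k)=\theta(\Psi S)\,.
\end{equation}
To apply $\pi$ means to substitute $\xi_i=1/x_i$, multiply by $\prod q(x_i)$, and
take the coefficient of $x_1\cdots x_k$. Under this substitution,
$$
\prod_{i<j}(\xi_j-\xi_i)=S\,\prod_{i<j}\frac{1-x_j/x_i}{1+x_j/x_i}\,.
$$
Expand the second factor of (\ref{alpha}) by (\ref{gen}). Then $\pi(\Psi\alpha_k)$ is
the coefficient of $x_1\cdots x_k\,t_1^kt_2^{k-1}\cdots t_k$ in the product of
$\Psi S$ with
$$
\prod_iq(x_i)q(t_i)\ \prod_{i<j}\frac{1-x_j/x_i}{1+x_j/x_i}\
\prod_{i,j}\frac{1-t_j/x_i}{1+t_j/x_i}\ \prod_{i<j}\frac{1-t_j/t_i}{1+t_j/t_i}\,.
$$
This is the series (\ref{gen}) in the $2k$ variables $x_1,\ldots,x_k,t_1,\ldots,t_k$,
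and (\ref{theta}) follows.

The sequences occurring in $\theta$ have $2k$ positive entries. By (Q1), they
contribute zero unless the entries are distinct. In that case their sum is at least
$|\rho(2k)|$, with equality only for permutations of $\rho(2k)$. Since
$\pi(\Psi\alpha_k)$ has degree $\deg\Psi+k^2+k$, the first two assertions follow.

In particular, in $\pi(\alpha_k\cdot\alpha_k)$ we may replace one factor by its part
of degree $k^2$ in the $\xi_i$. This part is obtained by setting $q=1$. By (Q2), with
$x_i=-\xi_i$, it equals
$$
(-1)^{k(k-1)/2}\Delta\cdot(-1)^{k(k+1)/2}\,2^k\xi_1\cdots\xi_k\,S
=(-1)^k2^k\,\xi_1\cdots\xi_k\,\Delta S\,.
$$
Thus $\pi(\alpha_k^2)=(-1)^k2^k\,\theta(\xi_1\cdots\xi_k\Delta S^2)$. Only the
monomials whose exponents are permutations of $(2k-1,\ldots,k)$ contribute. Both the
polynomial and $\theta$ are alternating, so
$$
\theta(\xi_1\cdots\xi_k\Delta S^2)=k!\,\mu\,\Q_{\rho(2k)}(q)\,,
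$$
where $\mu$ is the coefficient of $\xi_1^{2k-2}\xi_2^{2k-3}\cdots\xi_k^{k-1}$ in
$\Delta S^2$.

Now $S$ is the character of the irreducible representation $V$ of $GL_k$ with highest
weight $(k-1,\ldots,1,0)$. By the Weyl character formula, $\mu$ is the multiplicity
of $\det^{k-1}$ in $V\otimes V$. Since $V\cong V^*\otimes\det^{k-1}$, we have
$\mu=1$.
\qed

\medskip

It remains to put these results together.

\s

\noindent
{\it Proof of Theorem \ref{main}.} Let $\omega$ be a real ample class on $X$. Let $g$
be a polynomial which is nef on $H(X)$ with respect to $\omega$, or let $g=1$.
Suppose that the series $q=s(E)\,c_g$ is Lagrangian. We first prove that
\begin{equation}\label{weak}
\int_X\omega^{d-|J|}\,\Q_J(q)\ge0
\end{equation}
for every strict partition $J$ with $|J|\le d$. To obtain (iii) at the same time, we
fix $p\in\{0,1\}$ such that $r=d-|J|-2p\ge0$.

Choose $k\ge1$ with $J\subset\rho=\rho(2k)$. Let $Y$ be a Bott--Samelson resolution of
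the Schubert variety $\Omega_J\subset LG_{2k}$, and let $\omega'$ be an ample class
on $Y$. The cohomology of $Y$ is algebraic, so $H(X\times Y)=H(X)\otimes H(Y)$. The
module
$$
M=H(X\times Y)_{\omega^r}
$$
has dimension $|\rho|+2p$, and it is polarized by $(\omega,\omega')$. The polynomial
$g$ is nef on $M$, unless $g=1$. Let $f=f_{E\oplus R^*}$. Then $\xi^Nf$ is nef on $M$
for all $N$, because $E\oplus R^*\oplus\cO^N$ is a nef bundle on $X\times Y$. Since
$s(R^*)=c(R^*)$, we have
$$
\widehat q:=s_f\,c_g=q\cdot c(R^*)\,,
$$
and this series is Lagrangian.

Put $\ell=\omega+\omega'$, and let $u\in M^p$ satisfy
\begin{equation}\label{prim}
\ell\,\Q_\rho(\widehat q)\,u=0\,.
\end{equation}
We apply Proposition \ref{hankel} with $\Phi=\alpha_k$, specialized to $\widehat q$.
The degrees match, as $2(k^2+p)=\dim M-k$. Let $\Psi$ be a monomial. If
$\deg\Psi\le k^2$, then $\ell\,\pi(\Psi\alpha_k)u=0$ by Proposition \ref{square} and
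(\ref{prim}). If $\deg\Psi>k^2$, this element has degree at least
$|\rho|+p+2>\dim M$, so it vanishes too. Proposition \ref{hankel} and (\ref{sq}) now
give
\begin{equation}\label{stair}
(-1)^p\la u,\Q_\rho(\widehat q)\,u\ra\ge0\,.
\end{equation}
On the other hand, let $u$, $v$ be classes of degree $p$ pulled back from $X$. By
(\ref{diag}) and Theorem \ref{giam},
\begin{equation}\label{push}
\la u,\Q_\rho(\widehat q)\,v\ra=\int_Xuv\,\omega^r\,\Q_J(q)\,.
\end{equation}

For $p=0$, the element $u=1$ satisfies (\ref{prim}) for degree reasons, and we obtain
(\ref{weak}). For $p=1$, (\ref{prim}) is a single linear condition on $u$, because
the top degree part of $M$ is one-dimensional. So by (\ref{stair}) the form
(\ref{push}) has at most one positive eigenvalue.

By (\ref{pont}), we have
\begin{equation}\label{sym}
c(E-F^*)=c(E)\,s(F)=s(E)\,c(F)\,,
\end{equation}
and this series is Lagrangian. Taking $g=f_F$ and $J=I$, we obtain (i) and (iii).

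\s

We pass to (ii). The series (\ref{sym}) is symmetric in $E$ and $F$, so we may assume
that $F$ is ample of rank $m\ge d\ge1$. Let $\zeta=c_1(\cO(1))$ on $\PP(F)$, and
choose $\omega$ so small that $\zeta-\omega$ is ample. For real $\tau$, let $g_\tau$
be the polynomial of degree $m$ with
$$
c_{g_\tau}(t)=e^{-\tau\omega t}\sum_i c_i(F)t^i\,.
$$
It exists because $m\ge d$, and $g_0=f_F$.

We claim that $g_\tau$ is nef for small $\tau$. Put
$h_\tau(\eta)=g_\tau(\eta+\omega)$. For $\tau=0$ and every $x\in[0,1]$, the element
$\omega+\eta$ polarizes $H(X)[h_\tau^{(x)}]$. Indeed, for $x>0$ it corresponds to the
ample class $\omega+x(\zeta-\omega)$ on $\PP(F)$, and for $x=0$ to an ample class on
$X\times\PP^{m-1}$. By compactness of $[0,1]$, the same is true for all small $\tau$.
Hence $(1-x)\omega+x\zeta$ polarizes $H(X)[g_\tau]$ for $0<x<1$, which is the claim.

Fix such a $\tau>0$. The series $q_\tau=s(E)\,c_{g_\tau}$ is Lagrangian, and
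$c(E-F^*)=q_\tau\cdot e^{\tau\omega t}$. By (Q3) and (Q4),
$$
\int_X\Q_I(E-F^*)=\sum_{J,K}f^I_{JK}\,\frac{g^K\tau^{|K|}}{|K|!}
\int_X\omega^{|K|}\,\Q_J(q_\tau)\,.
$$
Every term is nonnegative by (\ref{weak}), and the term with $J=\emptyset$, $K=I$ is
positive. Theorem \ref{main} is proved.
\qed

\s

\noindent
{\it Proof of Corollary \ref{char}.} In (a), sufficiency is Theorem \ref{main}(i).
For necessity, take $X=\Omega_{I'}\subset LG_n$ and $E=R^*$. Then $\int_XP(E)=a_I$ by
Theorem \ref{giam}.

In (b), let $E$ be ample. By (\ref{rel}), $\int_Xc_d(E)$ equals
$\int_Xs_d(E)=\int_{\PP(E)}\xi^{d+n-1}>0$. Hence $n\ge d$, and sufficiency follows
from Theorem \ref{main}(ii).

Finally, let $n\ge d$. We approximate the pair $X=\Omega_{I'}$, $E=R^*$ by ample
bundles. Embed $X$ in a projective space, with hyperplane class $\omega$. Let $X_m$
be a $d$-dimensional component of the preimage of $X$ under the map raising the
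coordinates to the $m$th power. Its hyperplane class is the pull-back of $\omega/m$.
Put $N=n+d$, and choose on $X_m$ a general morphism
$$
\cO(-1)^N\to E\oplus\cO(1)^N\,.
$$
The bundle of such morphisms is globally generated. So the morphism is injective on
fibers outside codimension $n+1$, and its first component is surjective outside
codimension $d+1$. Both properties therefore hold everywhere. It follows that the
cokernel $E_m$ is a bundle of rank $n$ and a quotient of $\cO(1)^N$, hence ample. Its
Chern class
$$
c(E_m)=c(E)\Bigl(\frac{1+\omega/m}{1-\omega/m}\Bigr)^N
$$
satisfies (\ref{rel}). As $m\to\infty$, the number $\int_{X_m}P(E_m)$, divided by the
degree of $X_m\to X$, tends to $a_I$. So a positive polynomial has all $a_I\ge0$, and
clearly they cannot all vanish.
\qed

\begin{remark}\rm
The class $\alpha_k$ was suggested by the following picture, which is not used in the
proof. Add a small general skew-symmetric matrix to a family of symmetric matrices,
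and consider the variety of $k$-dimensional subspaces of the kernels. In the limit,
its fiber over a symmetric matrix of corank $2k$ is $LG_k$. If the base has dimension
$|\rho(2k)|$, this fiber is a contracted cycle of middle dimension, and so its
self-intersection should have a definite sign.
\end{remark}

\begin{remark}\rm
The proof of (i) and (iii) works equally for nef bundles on a compact K\"ahler
manifold, with $\omega$ a K\"ahler class. Moreover, for $E=0$ the proof of
(\ref{weak}) uses nothing about $H(X)$ except that it is polarized and that $g$ is
nef on it. So the $\Q$-functions are nonnegative for the abstract projective bundle
rings of \cite[Theorem 1.1]{LS}, whenever their Chern classes satisfy (\ref{rel}).
\end{remark}

\begin{remark}\rm
Let $\Sigma$ be a Lagrange singularity type of codimension $d$, closed with respect
to suspension. By \cite[\S4]{MPW}, its Thom polynomial $\cT^\Sigma$ is a nonnegative
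combination of the $\Q_I$. By Corollary \ref{char}, this is equivalent to the
numerical nonnegativity of $\cT^\Sigma$ on nef bundles satisfying (\ref{rel}), just
as for singularities of maps in \cite{PW}.

Let now $L$ be a projective Lagrangian submanifold of a symplectic manifold $W$, and
let $W\to B$ be a submersion with Lagrangian fibers. The restriction of $TW$ to $L$
is an extension of $T^*L$ by $TL$, and also of $TB$ by $T^*B$ (pulled back to $L$).
Hence $E=T^*L$ and $F=TB$ satisfy (\ref{pont}). If they are nef, then
$$
\int_Z\cT^\Sigma(T^*L-T^*B)\ge0
$$
for every $d$-dimensional subvariety $Z\subset L$. If one of them is ample and
$\cT^\Sigma\ne0$, the inequality is strict. No transversality of the map $L\to B$ is
needed here.
\end{remark}

\begin{remark}\rm
The Hodge bundle of a family of stable curves over a projective variety is nef
\cite{Ko} and satisfies (\ref{rel}), which is then Mumford's relation \cite{Mu}.
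Every subvariety of the moduli space of stable curves has a finite cover carrying
such a family. Hence, for $I$ strict, the class $\Q_I(\lambda_1,\lambda_2,\ldots)$
has nonnegative degree on each $|I|$-dimensional subvariety of that space.
\end{remark}

\section{Examples}\label{examples}

\begin{example}\rm
For $k=1$ we have $\alpha_1=q_1-2\xi_1$. Since $q_1^2=2q_2$,
$$
\pi(\alpha_1)=q_1^2-2q_2=0\,,\qquad
\pi(\alpha_1^2)=q_1^3-4q_1q_2+4q_3=-2\,\Q_{21}\,.
$$
Here Proposition \ref{hankel} is the Hodge index theorem on a formal surface.
\end{example}

\begin{example}\label{pyth}\rm
On $\PP^3$, let $G$ be the cokernel of a general morphism $\cO(-5)\to\cO^4$, and let
$E=\cO(3)\oplus\cO(4)\oplus G$. This bundle is nef, and it satisfies (\ref{rel})
because $3^2+4^2=5^2$. It is not a pull-back of $R^*$. Indeed, an exact sequence
$0\to E^*\to\cO^{10}\to E\to0$ would give $h^0(E)=10+h^1(E^*)$, whereas $h^0(E)=59$
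and $h^1(E^*)=52$.
\end{example}

\begin{example}\rm
Under (\ref{rel}) we have $c_1^d=\sum_I2^{d-l(I)}g^I\Q_I$, where $l(I)$ is the number
of parts of $I$ \cite[III.8]{M}. So a nef bundle with vanishing Pontryagin classes on
a $d$-dimensional variety satisfies
$$
\int_Xc_1(E)^d\ \ge\ 2^{d-1}\int_Xc_d(E)\,.
$$
Equality holds for $R^*$ on $\Omega_{(d)'}$. For arbitrary nef bundles the best
constant is $1$.
\end{example}

We close by comparing the two cones up to degree $6$. Modulo (\ref{rel}), the Schur
functions of conjugate partitions coincide, and we list one from each pair. In
degrees $1$ and $2$ they are $\Q_1$ and $\Q_2$. The $\Q$-functions printed in bold lie
outside the cone spanned by the $S$-functions.

{\parindent 0pt

\s

Degree 3: \ $S_3=\Q_3$, \ \ $S_{21}=\Q_3+{\bf\Q_{21}}$.

\s

Degree 4: \ $S_4=\Q_4$, \ \ $S_{31}=\Q_4+\Q_{31}$, \ \ $S_{22}=\Q_{31}$.

\s

Degree 5: \ $S_5=\Q_5$, \ \ $S_{41}=\Q_5+{\bf\Q_{41}}$, \ \
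$S_{32}={\bf\Q_{41}}+{\bf\Q_{32}}$,

\phantom{Degree 5:} \ $S_{311}=\Q_5+{\bf\Q_{41}}+{\bf\Q_{32}}$.

\s

Degree 6: \ $S_6=\Q_6$, \ \ $S_{51}=\Q_6+{\bf\Q_{51}}$, \ \
$S_{42}={\bf\Q_{51}}+\Q_{42}$, \ \ $S_{33}=\Q_{42}$,

\phantom{Degree 6:} \ $S_{411}=\Q_6+{\bf\Q_{51}}+\Q_{42}$, \ \
$S_{321}={\bf\Q_{51}}+2\Q_{42}+{\bf\Q_{321}}$.}

\s

The corresponding inequalities between Chern numbers are
\begin{gather*}
c_2c_1\ge2c_3\,,\qquad c_4c_1\ge2c_5\,,\qquad c_3c_2+2c_5\ge2c_4c_1\,,\qquad
c_5c_1\ge2c_6\,,\\
c_3c_2c_1+2c_4c_2+2c_5c_1\ \ge\ 2c_3^2+2c_4c_1^2\,.
\end{gather*}

\begin{thebibliography}{99}\small

\bibitem{AHL} O. Amini, J. Huh, M. Larson,
\emph{A decomposition theorem for Lefschetz modules,}
arXiv:2511.02026.

\bibitem{BG} S. Bloch, D. Gieseker,
\emph{The positivity of the Chern classes of an ample vector bundle,}
Invent. Math. {\bf 12} (1971), 112--117.

\bibitem{dCM} M. A. de Cataldo, L. Migliorini,
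\emph{The Hodge theory of algebraic maps,}
Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 693--750.

\bibitem{C} E. Cattani,
\emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations,}
Int. Math. Res. Not. (2008), rnn025.

\bibitem{CKS} E. Cattani, A. Kaplan, W. Schmid,
\emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge
structure,} Invent. Math. {\bf 87} (1987), 217--252.

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider,
\emph{Compact complex manifolds with numerically effective tangent bundles,}
J. Algebraic Geom. {\bf 3} (1994), 295--345.

\bibitem{F} W. Fulton,
\emph{Positive polynomials for filtered ample vector bundles,}
Amer. J. Math. {\bf 117} (1995), 627--633.

\bibitem{FL} W. Fulton, R. Lazarsfeld,
\emph{Positive polynomials for ample vector bundles,}
Ann. of Math. {\bf 118} (1983), 35--60.

\bibitem{KK} M. Kashiwara, T. Kawai,
\emph{The Poincar\'e lemma for variations of polarized Hodge structure,}
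Publ. Res. Inst. Math. Sci. {\bf 23} (1987), 345--407.

\bibitem{Ko} J. Koll\'ar,
\emph{Projectivity of complete moduli,}
J. Differential Geom. {\bf 32} (1990), 235--268.

\bibitem{LP} M. Larson, E. Partida,
\emph{Hodge theory for combinatorial projective bundles,}
arXiv:2604.21925.

\bibitem{LS} M. Larson, A. Stapledon,
\emph{Positivity properties of Schur classes,}
arXiv:2609.13025.

\bibitem{M} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials,}
2nd ed., Oxford University Press, 1995.

\bibitem{MPW} M. Mikosz, P. Pragacz, A. Weber,
\emph{Positivity of Thom polynomials II: the Lagrange singularities,}
Fund. Math. {\bf 202} (2009), 65--79.

\bibitem{Mu} D. Mumford,
\emph{Towards an enumerative geometry of the moduli space of curves,}
in ``Arithmetic and Geometry II'', Progress in Math. {\bf 36}, Birkh\"auser (1983),
271--328.

\bibitem{P} P. Pragacz,
\emph{Algebro-geometric applications of Schur S- and Q-polynomials,}
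in ``Topics in Invariant Theory'', Springer Lect. Notes in Math. {\bf 1478} (1991),
130--191.

\bibitem{PR} P. Pragacz, J. Ratajski,
\emph{Formulas for Lagrangian and orthogonal degeneracy loci; $\Q$-polynomial
approach,} Compositio Math. {\bf 107} (1997), 11--87.

\bibitem{PW} P. Pragacz, A. Weber,
\emph{Positivity of Schur function expansions of Thom polynomials,}
Fund. Math. {\bf 195} (2007), 85--95.

\bibitem{RT} J. Ross, M. Toma,
\emph{Hodge--Riemann bilinear relations for Schur classes of ample vector bundles,}
arXiv:1905.13636.

\bibitem{St} J. R. Stembridge,
\emph{Shifted tableaux and the projective representations of symmetric groups,}
Adv. Math. {\bf 74} (1989), 87--134.

\end{thebibliography}
\end{document}
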